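\documentclass{article}
\usepackage{amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\J}{\mathcal{J}}

\title{Magnetic and geometrical correlation functions for the 2D random bond Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the averaged two-point functions of the critical 2D random bond Potts model for a two-parameter family of fields. The family contains the spin, the subleading magnetic field, the fields which count nested loops, and all multi-leg fields. We use the renormalisation group around the pure conformal theory, with the four-point integral evaluated exactly for every $q$. Through third order in the $\epsilon$ expansion, all the shifts of the exponents are given by one product of Gamma functions. The spin exponent of Dotsenko, Picco and Pujol is a single value of this formula. For the dimension of cluster hulls, known so far to second order, the third-order term vanishes. For $n$ coupled models we also obtain the $1/n$ correction to the spin exponent to all orders in $\epsilon$. We close with a comparison to published simulations.
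\end{abstract}

\section{INTRODUCTION}

By the Harris criterion \cite{harris}, weak bond disorder is marginal for the 2D Ising model and relevant for the $q$-state Potts model with $q>2$. In the first case it produces logarithmic corrections \cite{dd}. In the second it leads to a new fixed point, which can be reached by an expansion in $\epsilon\propto q-2$. Ludwig found the energy exponent there to second order \cite{ludwig}. Dotsenko, Picco and Pujol \cite{dpp} showed that the spin exponent moves at third order and computed the shift, in agreement with later transfer matrix results \cite{jc}. The method was also applied to higher moments \cite{moments} and to $n>2$ coupled models \cite{djlp}.

The spin correlation is the probability that no Fortuin--Kasteleyn (FK) loop separates two points. It is one member of a large family of loop observables, and much less is known about the others. The closest earlier work is that of Jacobsen, Le Doussal, Picco, Santachiara and Wiese \cite{jlpsw}. They obtained the fractal dimension of FK hulls to second order, with a coefficient given as a decimal number. Integrals of the same type occur in long-range minimal models, where they have been studied numerically and for large minimal model index \cite{bbel}.

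Here we extend the third-order result of \cite{dpp} from the spin to the whole family, eqs.~(\ref{JJ}) and (\ref{main}). This adds one order to \cite{jlpsw}. It also gives what are, to our knowledge, the first analytic results for the subleading magnetic, red bond and nesting exponents. At large replica number we sum the $\epsilon$ expansion completely, eq.~(\ref{largen}). The framework is that of \cite{ludwig,dpp,jlpsw}: replica symmetric, renormalised perturbation theory around the conformal field theory of the pure model.

Section 2 defines the model and the fields. Section 3 contains the evaluation of the integral and the renormalisation. The exponents are derived in section 4 and compared with numerical data in section 5.

\section{THE MODEL}

We consider $Z=\sum_{\{\sigma\}}\exp\sum_{\langle ij\rangle}J_{ij}\delta_{\sigma_i\sigma_j}$ at its critical point, with independent random ferromagnetic couplings. In the FK representation this is a gas of loops of weight $\sqrt q$, so $q$ may be real. If $Z_\Phi$ is the sum with some fields inserted, the averaged correlation is $\lim_{n\to0}\overline{Z_\Phi Z^{n-1}}$. The fields therefore sit in one replica, which we label 1. The continuum action of the $n$ replicas is
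\begin{equation}
S=\sum_{a=1}^nS_{0,a}-g_0\int d^2z\sum_{a<b}\ve_a(z)\ve_b(z),
\end{equation}
where $\ve$ is the unit-normalised energy field. Disorder corresponds to $g_0>0$.

We parametrise the pure model by $t=\frac43+\epsilon$, with $\sqrt q=-2\cos(\pi/t)$, and set
\begin{equation}
k=1-t,\qquad y=4-3t=-3\epsilon .
\end{equation}
The energy has dimension $\Delta_\ve=1-y/2$, so $y$ is the eigenvalue of $g_0$. The Ising model has $y=0$, and $q=3$ has $t=6/5$, $y=2/5$. We take $1<t\le4/3$.

The loop model has primary fields $\Phi_{r,s}$, $r=0,1,2,\dots$, with weights \cite{dfsz,ei}
\begin{equation}
h=\frac{\nu^2-k^2}{4t},\quad \bar h=\frac{\bar\nu^2-k^2}{4t},\qquad \nu=ts+r,\quad\bar\nu=ts-r .
\end{equation}
Their dimension is $\Delta_{r,s}=(r^2+t^2s^2-k^2)/2t$, and their meaning is the following.
\begin{itemize}
\item $\Phi_{0,s}$ gives the weight $\omega=2\cos\pi s$ to the loops around it. Its two-point function is the mean of $(\omega/\sqrt q)^{N}$, where $N$ is the number of loops separating the two points. The identity has $\nu=t-1$.
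\item For $\omega=0$ one gets the magnetic fields. The spin is $\sigma=\Phi_{0,1/2}$, and the subleading magnetic field is $\sigma_2=\Phi_{0,3/2}$.
\item For $r\ge1$, $\Phi_{r,s}$ emits $2r$ loop segments, and $s$ is conjugate to their winding angle. The fractal dimensions of hulls and red bonds are $2-\Delta_{1,0}$ and $2-\Delta_{2,0}$.
\end{itemize}
The energy is degenerate at level two in both chiralities, and $\ve\times\Phi_{r,s}=\Phi_{r,s+1}+\Phi_{r,s-1}$ \cite{ei,hjs}. Vacuum correlations of an odd number of $\ve$ vanish.

We treat all the fields with $|{\rm Re}\,s|<1$, together with $\sigma_2$. None of them mixes with another operator, as we now check. Each interaction inserts $\ve$ in two replicas. Hence, if replica 1 is moved from $s$ to $s+j$ with $j$ odd, some other replica contains an odd number of $\ve$. For $j\neq0$ the real part of the dimension thus increases by at least
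\[
\tfrac t2\,j(j+2\,{\rm Re}\,s)\quad(j\ \hbox{even}),\qquad
\tfrac t2\,j(j+2\,{\rm Re}\,s)+\Delta_\ve\quad(j\ \hbox{odd}).
\]
Both quantities are positive for $|{\rm Re}\,s|<1$, since $\Delta_\ve-t/2=t-1>0$. These fields are therefore the lowest of their sectors. For $\sigma_2$ at $y=0$ the dimension is $35/24$. The only other scalar levels below $2$ in its sector are $1/8$ and $9/8$, so it is isolated as well.

\section{Renormalisation Group Equations}

We work on a cylinder, $w=\tau+i\theta$ with $\theta\equiv\theta+2\pi$. Let $X$ be the energy gap between the state $\Phi_{r,s}$ in replica 1 and the vacuum. At a fixed point $X$ is the scaling dimension \cite{cardy}. As in \cite{dpp}, $y$ regulates short distances.

\subsection{Renormalisation of the coupling constant}

We quote the two-loop result of \cite{ludwig,dpp}. Our $g$ is twice that of \cite{dpp}, where the sum runs over $a\ne b$. At the scale of the cylinder radius, and with $\lambda=2\pi g$,
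\begin{align}
g&=g_0+\frac{2\pi(n-2)}{y}\,g_0^2+O(g_0^3),\label{gren}\\
\beta(\lambda)&=\frac{d\lambda}{d\ln R}=y\lambda+(n-2)\lambda^2-(n-2)\lambda^3+O(\lambda^4).
\end{align}
Expanded in $\lambda$, the gap has coefficients which are finite as $y\to0$. For $n\ne2$ the infrared fixed point is
\begin{equation}
\lambda_c=\frac{y}{2-n}+\frac{y^2}{(2-n)^2}+O(y^3).\label{fp}
\end{equation}

\subsection{The four-point integral}

Define $G_\eta(w)=|2\sinh(w/2)|^{\eta-2}$, so that $G_y$ is the vacuum two-point function of $\ve$. Write
\[
\langle\Phi_{r,s}|\ve(w)\ve(0)|\Phi_{r,s}\rangle=G_y(w)F(w).
\]
All our results follow from the integral
\begin{equation}
I(a)=\int d^2w\,\big(F(w)-1\big)\,|2\sinh(w/2)|^{-2a},\label{Idef}
\end{equation}
which we now evaluate for arbitrary $t$, $r$, $s$ and $a$.

The null vector of $\ve$ gives a second-order equation for $F$ with three regular singular points in $z=e^w$. By the fusion rules, the exponents are $0$ and $1-2k$ at $z=1$, and $(k\pm\nu)/2$ at $z=0$ and $z=\infty$. This fixes the equation:
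\begin{equation}
\partial_w^2F+k\coth(w/2)\,\partial_wF=\tfrac14(\nu^2-k^2)F .
\end{equation}
The same equation holds in $\bar w$ with $\bar\nu$. Moreover $F$ is single-valued, $F(0)=1$, and $F$ is even under the exchange $w\to-w$ of the two energies. It is therefore a single-valued function of
\[
\xi=-\sinh^2(w/2).
\]
In this variable the equation reads
\[
\xi(1-\xi)F''+\big[k+\tfrac12-(k+1)\xi\big]F'-\tfrac14(k^2-\nu^2)F=0 .
\]
By Euler's transformation, $F/|1-\xi|$ solves the hypergeometric equation with parameters
\[
A=\tfrac12(k+1-\nu),\qquad B=\tfrac12(k+1+\nu),\qquad C=k+\tfrac12 .
\]

From now on a bar on a parameter denotes the replacement $\nu\to\bar\nu$, not complex conjugation. We put
\[
[z]^b=z^b\bar z^{\bar b},\qquad \gamma(b)=\frac{\Gamma(b)}{\Gamma(1-\bar b)},
\]
so that $\gamma(b)\gamma(1-b)=(-1)^{b-\bar b}$. We use the complex beta integral \cite{df,mn}, valid for integer $b-\bar b$ and $c-\bar c$:
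\begin{equation}
\int d^2z\,[z]^{b-1}[1-z]^{c-1}=\pi\,\frac{\gamma(b)\gamma(c)}{\gamma(b+c)} .\label{beta}
\end{equation}
For generic parameters the monodromy is irreducible, so the single-valued solution is unique up to a factor. It is the complex Euler integral \cite{df,mn}, normalised at $\xi=0$ by (\ref{beta}):
\begin{equation}
F=|1-\xi|\,\frac{\gamma(C)}{\pi\gamma(B)\gamma(C-B)}\int d^2v\,[v]^{B-1}[1-v]^{C-B-1}[1-\xi v]^{-A}.\label{euler}
\end{equation}
Special values of the parameters are reached by continuity.

The cylinder covers the $\xi$ plane twice, and $|d\xi/dw|^2=|\xi||1-\xi|$. This Jacobian cancels the factor $|1-\xi|$ in (\ref{euler}), which is the reason why a closed form exists. With $m=(1-a)/2$,
\[
J(a)\equiv\int d^2w\,F\,|2\sinh(w/2)|^{-2a}=2\cdot4^{-a}\int d^2\xi\,|\xi|^{2m-2}\,\frac{F}{|1-\xi|}.
\]
Insert (\ref{euler}) and substitute $\xi=v'/v$. The double integral factorises into
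\begin{align*}
\int d^2v'\,[v']^{m-1}[1-v']^{-A}&=\pi\,\frac{\gamma(m)\gamma(A-m)}{\gamma(A)},\\
\int d^2v\,[v]^{B-m-1}[1-v]^{C-B-1}&=\pi\,\frac{\gamma(B-m)\gamma(C-B)}{\gamma(C-m)} .
\end{align*}
In the first line two signs $(-1)^r$ have cancelled. Both integrals converge absolutely for $-1-k<{\rm Re}\,ts<k$ and small $m>0$. This domain is not empty because $k>-\frac12$. Analytic continuation in $s$ and $a$ gives
\begin{equation}
J(a)=\frac{2\pi}{4^{a}}\,\gamma\Big(\frac{1-a}2\Big)\frac{\gamma(k+\frac12)}{\gamma(k+\frac a2)}\prod_\pm\frac{\gamma\big(\frac{k+a\pm\nu}{2}\big)}{\gamma\big(\frac{k+1\pm\nu}{2}\big)} .\label{Ja}
\end{equation}
For $F=1$, eq.~(\ref{beta}) with $z=e^w$ gives $J_0(a)=\pi\gamma(a/2)^2\gamma(1-a)$. By the duplication formula this agrees with (\ref{Ja}) at $\nu=\bar\nu=t-1$. Thus
\[
I(a)=J(a)-J_0(a).
\]
Since $F-1=O(|w|^2)$ near the origin, (\ref{Idef}) converges for $t-1+|{\rm Re}\,ts|<a<2$. For our fields the closed form is regular at $a=2$, where $J_0(a)=\frac\pi4(a-2)+\dots$ and $\gamma(-\frac12)=-4$. We obtain $I(2)=\pi\J_{r,s}$, with
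\begin{equation}
\boxed{\;\J_{r,s}=-\frac12\,\frac{\gamma(\frac32-t)}{\gamma(2-t)}\;
\frac{\gamma\big(\frac{3-t+\nu}2\big)\,\gamma\big(\frac{3-t-\nu}2\big)}{\gamma\big(\frac{2-t+\nu}2\big)\,\gamma\big(\frac{2-t-\nu}2\big)}\;}\label{JJ}
\end{equation}
This expression is even in $\nu$ and in $\bar\nu$ separately. For $s=0$ we may therefore put $\nu=\bar\nu=r$.

\subsection{Renormalisation of $\Phi_{r,s}$}

Draw each interaction $\ve_a\ve_b$ as an edge between the replicas $a$ and $b$. Only connected graphs containing replica 1 contribute to the gap. Every other replica must have even degree, and so replica 1 has even degree too. Up to third order this leaves the double edge and the triangle.

Both are cycles. A cycle with $\ell$ edges through replica 1 has combinatorial weight $\frac12(n-1)\cdots(n-\ell+1)$. Translation around the cylinder gives a factor $2\pi$, so its contribution to $X$ is
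\begin{equation}
-\pi\,(n-1)\cdots(n-\ell+1)\,g_0^\ell\int d^2w\,(F-1)\,G_y\;G_y^{*(\ell-1)},\label{cycle}
\end{equation}
where $*$ is convolution on the cylinder. For $\ell=2$ the integral is $I(2-y)$.

For $\ell=3$ we need $G_y*G_y$. By (\ref{beta}), the Fourier transform of $G_\eta$ at frequency $p$ and angular momentum $l$ is
\begin{equation}
\hat G_\eta=\pi\,\gamma(\eta/2)\prod_\pm\frac{\Gamma(u_\pm-\eta/4)}{\Gamma(u_\pm+\eta/4)},\qquad u_\pm=\frac{1+|l|\pm ip}{2}.\label{Ghat}
\end{equation}
The logarithm of each ratio is odd in $\eta$ and equals $-\frac\eta2\psi(u_\pm)+O(\eta^3|u_\pm|^{-2})$. The linear terms cancel in $\hat G_y^2/\hat G_{2y}$, and hence
\[
\hat G_y^2=c\,\hat G_{2y}+O\big(y\,|u_\pm|^{-2}\big),\qquad c=\frac{\pi\gamma(y/2)^2}{\gamma(y)}=\frac{4\pi}{y}\big(1+O(y^3)\big).
\]
The remainder is the transform of a locally integrable kernel of order $y$. It decays like $e^{-|\tau|}$, up to powers of $\tau$ and shifts of order $y$ in the exponent. The function $(F-1)G_y$ is bounded near the origin and grows at most like $e^{t(|{\rm Re}\,s|-1/2)|\tau|}$, up to powers. For $|{\rm Re}\,s|<1$ the remainder therefore contributes $O(y)$ to (\ref{cycle}).

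For $\sigma_2$ one term of $(F-1)G_y$ grows faster, like $e^{4|\tau|/3}$ at $y=0$. It comes from the lower state $\sigma_1\ve_b$, where the index on $\sigma$ is here the replica label. Its integral is defined by continuing (\ref{Ghat}) to imaginary $p$, which reproduces the usual energy denominators. No pole lies at $ip=4/3$, so the estimate is unchanged.

We have found
\[
X-\Delta_{r,s}=-\pi(n-1)\Big[g_0^2I(2-y)+(n-2)g_0^3\Big(\frac{4\pi}{y}I\big(2-\tfrac{3y}2\big)+O(y)\Big)\Big]+O(g_0^4).
\]
By (\ref{gren}), $g_0^2=g^2-4\pi(n-2)g^3/y+O(g^4)$. The pole then cancels, since
\[
\frac{4\pi}y\Big[I\big(2-\tfrac{3y}2\big)-I(2-y)\Big]=-2\pi I'(2)+O(y).
\]
Finally we expand $I(2-y)=\pi\J_{r,s}-yI'(2)+O(y^2)$. Up to terms of total degree four in $y$ and $\lambda$,
\begin{equation}
X=\Delta_{r,s}+\frac{1-n}{4}\,\lambda^2\Big[\J_{r,s}-\big(y+(n-2)\lambda\big)\frac{I'(2)}{\pi}\Big].\label{X}
\end{equation}

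The spin provides a test of both orders. For $\nu=t/2$ one denominator in (\ref{JJ}) is $\gamma(y/4)\simeq4/y$. Using $\gamma(b+1)=-b^2\gamma(b)$ we get
\begin{equation}
\J_{0,1/2}=\tfrac12Ky+O(y^2),\qquad K=\frac{\Omega^2}{144},\qquad\Omega=\gamma(\tfrac13)\gamma(\tfrac16)=9.75578\dots\label{K}
\end{equation}
The constant $K$ equals $\Gamma^2(-\frac23)\Gamma^2(\frac16)/\Gamma^2(-\frac13)\Gamma^2(-\frac16)$, the ratio found in \cite{dpp}. At $y=0$, $J(a)$ vanishes identically for the spin, so $I'(2)=-\pi/4$. Eq.~(\ref{X}) becomes
\[
X-\Delta_\sigma=-\frac{n-1}{16}\,\lambda^2\big[(1+2K)y+(n-2)\lambda\big].
\]
This is minus the function $d\ln Z_\sigma/d\ln r$ of \cite{dpp}, term by term.

\section{Correlation Functions}

\subsection{The Ising model}

For $y=n=0$ the coupling decays as $\lambda(R)\simeq1/(2\ln R)$. The two-point function in the plane has no term of first order in $\lambda$, and $X-\Delta_{r,s}=\frac14\J_{r,s}\lambda^2+O(\lambda^3)$. Integrating with $d\lambda/d\ln R=-2\lambda^2+O(\lambda^3)$, we get for $|{\rm Re}\,s|<1$
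\begin{equation}
\overline{\langle\Phi_{r,s}(0)\Phi_{r,s}(R)\rangle}\propto R^{-2\Delta_{r,s}}\Big[1+\frac{\J_{r,s}}{8\ln R}+O\Big(\frac{\ln\ln R}{\ln^2R}\Big)\Big].
\end{equation}
The exponents are unchanged, and the amplitude has a universal correction in $1/\ln R$. For the spin its coefficient vanishes by (\ref{K}). This is why the crossover found in \cite{dpp} starts only at $1/\ln^2R$.

\subsection{The Potts model}

For $y>0$ the averaged two-point function decays as $R^{-2\Delta'_{r,s}}$, with $\Delta'_{r,s}=X(\lambda_c)$. At the fixed point $y+(n-2)\lambda_c=O(y^2)$, so the term with $I'(2)$ in (\ref{X}) is of fourth order. With (\ref{fp}) we arrive at our main result:
\begin{equation}
\boxed{\;\Delta'_{r,s}=\Delta_{r,s}+\frac{1-n}{4(2-n)^2}\,y^2\Big(1+\frac{2y}{2-n}\Big)\J_{r,s}+O(y^4)\;}\label{main}
\end{equation}
Here $\J_{r,s}$ is given by (\ref{JJ}) at $t=(4-y)/3$. For random bonds, $n=0$, the shift is $\frac1{16}y^2(1+y)\J_{r,s}$. For the spin it equals $Ky^3/32$, which is the result of \cite{dpp}. For a generic field it starts at second order.

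To expand other cases, let $\Psi(b)=\psi(b)+\psi(1-b)$ be the logarithmic derivative of $\gamma$. It satisfies
\[
\Psi(b)=\Psi(1-b),\qquad\Psi(b+1)=\Psi(b)+2/b,\qquad\Psi(\tfrac16)-\Psi(\tfrac13)=-4\ln2 .
\]
At $y=0$ and fixed $\nu=\bar\nu$, eq.~(\ref{JJ}) gives
\begin{equation}
\partial_y\ln\J=-\frac43\ln2+\frac16\sum_\pm\Big[\Psi\Big(\frac56\pm\frac\nu2\Big)-\Psi\Big(\frac13\pm\frac\nu2\Big)\Big].\label{dlog}
\end{equation}

\paragraph{Hulls.} For $\nu=1$ and $y=0$ we have $\J_{1,0}=-\Omega^3/648$. The sum in (\ref{dlog}) is $8\ln2-6$, so $\partial_y\ln\J=-1$. This cancels the factor $1+y$, and
\begin{equation}
\Delta'_{1,0}=\Delta_{1,0}-\frac{\Omega^3}{10368}\,y^2+0\cdot y^3+O(y^4).\label{hull}
\end{equation}
The second-order term is a further test of (\ref{JJ}). The constant $-7.0710$ in eq.~(5) of \cite{jlpsw} corresponds to $\pi^2\J_{1,0}/2=-\pi^2\Omega^3/1296=-7.0710\dots$

\paragraph{Red bonds.} For $\nu=2$ and $y=0$ we have $\J_{2,0}=-50/\Omega$, and the sum in (\ref{dlog}) is $\frac{27}5-8\ln2$. Hence
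\begin{equation}
\Delta'_{2,0}=\Delta_{2,0}-\frac{25}{8\Omega}\,y^2\Big[1+\Big(\frac{19}{10}-\frac83\ln2\Big)y\Big]+O(y^4).\label{red}
\end{equation}

\paragraph{Subleading magnetic field.} Now $\nu=3t/2=2-y/2$ depends on $y$. At $\nu=2$ and $y=0$,
\[
\partial_\nu\ln\J=\tfrac12\big[\Psi(\tfrac{11}6)-\Psi(-\tfrac16)-\Psi(\tfrac43)+\Psi(-\tfrac23)\big]=-\tfrac{63}{10}.
\]
This adds $63/20$ to the coefficient of $y$ in the bracket of (\ref{red}):
\begin{equation}
\Delta'_{\sigma_2}=\Delta_{\sigma_2}-\frac{25}{8\Omega}\,y^2\Big[1+\Big(\frac{101}{20}-\frac83\ln2\Big)y\Big]+O(y^4).\label{sub}
\end{equation}

\paragraph{Nested loops.} For $r=0$, eq.~(\ref{main}) gives the growth rate of every cumulant of $N$. Near the identity, $\gamma(\frac{3-t+\nu}2)\simeq-\frac12(\nu-t+1)$ and the other Gamma functions cancel. So $\J=0$ there, as the normalisation of probabilities requires, and $\partial_\nu\J=\frac14$ for all $t$. The mean number of loops around a point, per unit of $\ln R$, is $\rho=-\omega\,\partial_\omega\Delta'_{0,s}$ at $\omega=\sqrt q$. Since $\partial_\nu\Delta_{0,s}=(t-1)/t=(1-y)/(4-y)$ at this point,
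\begin{equation}
\frac{\rho}{\rho_{\rm pure}}=1+\frac{y^2}{16}+\frac{7y^3}{64}+O(y^4).\label{rho}
\end{equation}

\subsection{Many coupled Potts models}

For $n>2$ the fixed point lies at $g_0<0$ \cite{djlp}. At large $n$ it can be reached for any $2<q<4$ by the standard summation of bubbles \cite{ma}. We take $|{\rm Re}\,s|<1$ and keep $ng_0$ fixed.

A connected graph with $v$ replicas and $\ell$ edges is of order $n^{v-1-\ell}$. All degrees are even, so $\ell\ge v$, with equality only for cycles. The order $1/n$ is therefore the sum of (\ref{cycle}) over $\ell\geq2$:
\[
X-\Delta_{r,s}=-\pi\int d^2w\,(F-1)\,G_y\,D,\qquad\hat D=-g_0+\frac{g_0}{1-ng_0\hat G_y}.
\]
Since $\hat G_y>0$, there is no singularity for $g_0<0$. The constant $-g_0$ is a contact term, and it drops out because $(F-1)G_y=O(|w|^y)$.

The infrared limit is $g_0\to-\infty$. By (\ref{Ghat}),
\[
\hat G_y\hat G_{-y}=\pi^2\gamma(y/2)\gamma(-y/2)=-4\pi^2/y^2 .
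\]
Away from the origin we thus have $D\to y^2G_{-y}/(4\pi^2n)$, and the integral becomes a multiple of $I(2)$. It converges at large $|\tau|$ because $t/2<\Delta_\ve$.

The core $|w|\sim\delta=(n|g_0|)^{-1/y}$ leaves no extra term. In this region $D$ is rotation invariant to leading order, so the terms $w^2$ and $\bar w^2$ of $F-1$ average to zero. The next terms, of size $|w|^{4t-2}$ and $|w|^4$, contribute $O(\delta^{4t-4})$ and $O(\delta^2)$, which vanish for $t>1$. Therefore, to all orders in $\epsilon$,
\begin{equation}
\Delta'_{r,s}=\Delta_{r,s}-\frac{y^2}{4n}\,\J_{r,s}+O(n^{-2}).\label{largen}
\end{equation}
This agrees with (\ref{main}) where both apply. For the spin it reads
\begin{equation}
\Delta'_\sigma=\Delta_\sigma+\frac{(4-3t)^2}{8n}\;\frac{\gamma(\frac32-t)\,\gamma(\frac32-\frac t4)\,\gamma(\frac32-\frac{3t}4)}{\gamma(2-t)\,\gamma(1-\frac t4)\,\gamma(1-\frac{3t}4)}+O(n^{-2}).
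\end{equation}
The third-order result of \cite{dpp}, taken at large $n$, is the first term in the expansion of this function. For $q=3$ the full function gives $\Delta'_\sigma=\frac2{15}-0.00498/n$, against $\frac2{15}-0.00529/n$ at third order.

\section{Discussion}

For $q=3$, eq.~(\ref{hull}) gives the hull dimension $1.6143$, to be compared with $8/5$ without disorder. The values measured in \cite{jlpsw} are $1.614\pm0.003$ by Monte Carlo simulation and $1.615\pm0.002$ by transfer matrix. Their close agreement with a lowest-order calculation at $y=2/5$ is accounted for by the absence of a third-order term. Leaving $\J_{1,0}$ unexpanded in (\ref{main}) gives $1.618$, which suggests that the neglected terms are a few times $10^{-3}$.

Two other predictions can be tested at $q=3$. By (\ref{red}), the dimension of red bonds rises from $0.35$ to about $0.40$, and the third-order term is only $2\%$ of the shift. This effect is some forty times larger than the shift of the spin dimension. By (\ref{rho}), the density of nested loops rises by about $1.7\%$. In (\ref{sub}), on the other hand, the third-order term exceeds the second at $y=2/5$, so we do not draw a number for $q=3$ from that series.

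Our results have three limitations. They are derived in replica perturbation theory and are not theorems about the lattice model. For the leading spin exponent at $n=0$ they reproduce the third order of \cite{dpp} without adding a fourth; the new information on that exponent is its all-orders form at order $1/n$. Finally, they exclude the fields which are degenerate with other operators at $q=2$. Examples are the energy ($\nu=5/3$) and the third magnetic field ($\nu=10/3$). There (\ref{JJ}) has a pole, and a mixing matrix has to be diagonalised.

\end{document}
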